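# Half a turn around a square: short proofs of the Brandenbursky–Kędra theorems on braids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brandenbursky and Kędra answered a question of Burago, Ivanov and Polterovich by showing that the commutator subgroup of the infinite braid group has a stably unbounded conjugation-invariant norm. The known proofs rest on the signature of links. We give a proof that uses no knot theory. It consists of one rank-one determinant identity and one path in the plane, and it yields the exact norm of every power of their test braid. We also give a short proof that their map from $B_n$ to the concordance group is a quasihomomorphism, with the optimal defect $n-1$ in place of $3n+1$.

## 1. Results

Let $B_n$ be the braid group with Artin generators $\sigma_1,\dots,\sigma_{n-1}$, and let $B_\infty=\bigcup_n B_n$. The generators are all conjugate, so $G=[B_\infty,B_\infty]$ is the kernel of the exponent sum $\operatorname{wr}\colon B_\infty\to\mathbb Z$.

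A *positive band* is a conjugate of $\sigma_1$, and a *negative band* is a conjugate of $\sigma_1^{-1}$. For $\beta\in B_n$, where $n\le\infty$, let $\|\beta\|$ be the least number of bands of $B_n$ whose product is $\beta$. This is a conjugation-invariant norm. Inserting or deleting one letter of a braid word multiplies the braid on the left by one band.

The paper [BK] has two principal results, and we prove both in sharpened form. The first is [BK, Theorem 1.13].

**Theorem A.** *Let $\alpha=\sigma_1^{-4}\sigma_2\sigma_1^2\sigma_2\in G$.*

1. *For every $k\ge1$ we have $\|\alpha^k\|=2k+2$, in each $B_n$ with $3\le n\le\infty$.*
2. *Every element of $G$ is a product of two commutators of elements of $G$.*

*Thus $G$ is perfect, its stable commutator length vanishes, and it has a conjugation-invariant norm that is stably unbounded: $\lim_k\|\alpha^k\|/k>0$.*

The existence of such a group was a problem posed in [BIP].

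For the second result, let $\beta\in B_n$. Let $1=m_1<\dots<m_c$ be the least elements of the cycles of its permutation, fixed points included, and put
$$s_\beta=\sigma_{m_2-1}\sigma_{m_3-1}\cdots\sigma_{m_c-1}.$$
Each letter joins one more cycle to the earlier ones, so the closure of $\beta s_\beta$ is a knot. Following [BK], let $\Psi_n(\beta)$ be its smooth concordance class.

If the closure $\widehat\beta$ is already a knot, then $s_\beta=1$. So the image of $\Psi_n$ contains the class of every knot that is a closed $n$-braid. Passing from $B_n$ to $B_{n+1}$ appends $\sigma_n$ to $s_\beta$, which does not change the knot. Hence $\Psi_\infty$ is defined too. Write $g_4$ for the smooth four-ball genus. The following contains [BK, Theorems 1.1 and 1.2].

**Theorem B.**

1. *For $n\le\infty$ and $\beta\in B_n$ we have $g_4(\Psi_n(\beta))\le\frac12\|\beta\|$.*
2. *For $n<\infty$ and $\beta,\gamma\in B_n$ we have*
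$$g_4\big(\Psi_n(\beta)+\Psi_n(\gamma)-\Psi_n(\beta\gamma)\big)\le n-1 .$$
*The constant $n-1$ is optimal for every $n$.*

### Previous proofs

Building on [Br], Brandenbursky and Kędra proved B(1), and B(2) with the constant $3n+1$. They combined these with Murasugi's signature inequality [Mu] and the signature computations of Gambaudo and Ghys [GG1] to obtain $\|\alpha^k\|\ge 2k-O(1)$. For A(2) they quoted a theorem of Gorin and Lin [GL] and the displacement theorem of [BIP].

Kawasaki [Ka] solved the problem of [BIP] with a group of symplectomorphisms. Using his method, Kimura [Ki] gave the shortest proof of stable unboundedness for $G$ that I know of. It avoids the concordance group. It uses the behaviour of the link signature under saddle moves, a lemma of Entov and Polterovich, and Kawasaki's criterion. It quotes the linear growth of the signature from [BK].

For homogenizations of real-valued concordance homomorphisms, Feller and Hubbard [FH] obtained a defect bound proportional to $n-1$.

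### What is new

Any proof through the signature needs three facts: the signature is a link invariant, it changes boundedly under a saddle move, and it grows linearly on a suitable infinite family of links. Our proof of Theorem A needs none of them. It uses no links, surfaces or quasimorphisms, and it quotes nothing beyond linear algebra and elementary covering space theory. Stable unboundedness is proved in full in Steps 1–3 of Section 2.

The proof of Theorem B is independent of that of Theorem A. It replaces the chain of four cobordisms in [BK] by a cancellation in the braid group.

To my knowledge, the exact values $2k+2$ and $n-1$ are also new.

### Ideas taken from elsewhere

The representation in Section 2 is a form of the Burau representation at $-1$, and the angle is the one in Arnold's description of the Maslov class [Ar]. Bogomolov, Katzarkov and Pantev [BKP] lifted this representation to the universal cover and used such angles to study positive factorizations. The relation between this representation and the signature [GG2] suggests that an angle could replace the signature.

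The upper bound in A(1) is a quasipositivity computation of the kind studied in [Or]. Section 3 is a direct version of the displacement trick of [BIP]. The saddle moves in Section 4 are standard; see [Ru1, Br, FH].

## 2. Proof of Theorem A(1)

A factorization into bands in $B_\infty$ takes place in some $B_n$. So it suffices to treat finite $n\ge3$.

### Step 1. Bands act as transvections

Give $\mathbb C^n$, with standard basis $e_1,\dots,e_n$, the real symplectic form $\omega(v,x)=\operatorname{Im}(x^*v)$. Let $\mathrm{Sp}$ be the group of real-linear maps preserving $\omega$. Its universal covering group $\widetilde{\mathrm{Sp}}$ acts on $\mathbb C^n$ through $\mathrm{Sp}$.

For $v\in\mathbb C^n$, the transvections
$$x\mapsto x+t\,\omega(v,x)\,v\qquad(t\in\mathbb R)$$
form a one-parameter subgroup of $\mathrm{Sp}$. Lift it to a one-parameter subgroup $T_v^t$ of $\widetilde{\mathrm{Sp}}$, and write $T_v=T_v^1$. By uniqueness of path lifting,
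$$T_{-v}=T_v,\qquad gT_vg^{-1}=T_{gv}\quad(g\in\widetilde{\mathrm{Sp}}).\tag{1}$$
If $\omega(v,w)=0$, then $T_vw=w$, so $T_v$ and $T_w$ commute by (1). If $\omega(v,w)=\pm1$, then $T_vT_wv=\mp w$, so (1) gives $T_vT_wT_v=T_wT_vT_w$.

In the sequence
$$v_1,v_2,v_3,\ldots\;=\;e_1,\ \ ie_1,\ \ e_1+e_2,\ \ ie_2,\ \ e_2+e_3,\ \ ie_3,\ \ldots$$
the form $\omega$ is $\pm1$ on consecutive terms and $0$ on all other pairs. Hence $\sigma_j\mapsto T_{v_j}$ defines a homomorphism $\rho\colon B_n\to\widetilde{\mathrm{Sp}}$. By (1), it sends each positive band to some $T_v$.

### Step 2. A transvection turns by less than $\pi$

For $g\in\widetilde{\mathrm{Sp}}$, let $Z=Z(g)$ be the complex matrix with columns $ge_1,\dots,ge_n$. The Hermitian matrix $P=Z^*Z$ is real, because $\omega(ge_j,ge_l)=\omega(e_j,e_l)=0$. It is positive definite, because $a^{\mathsf T}Pa=|ga|^2>0$ for every real vector $a\neq0$. Therefore $\det Z\ne0$.

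Since $\widetilde{\mathrm{Sp}}$ is simply connected, $\det Z(g)$ has a continuous argument $\theta\colon\widetilde{\mathrm{Sp}}\to\mathbb R$ with $\theta(1)=0$. We claim that for all $g$ and $v$,
$$0\le\theta(T_vg)-\theta(g)<\pi.\tag{2}$$

Write $v=Z(a+ib)$ with $a,b\in\mathbb R^n$. The numbers $\omega(v,ge_j)$ are the entries of the vector $\operatorname{Im}(Z^*v)=Pb$. Thus
$$Z(T_v^tg)=Z\,\big(I+t(a+ib)\,b^{\mathsf T}P\big).$$
The identity $\det(I+xy^{\mathsf T})=1+y^{\mathsf T}x$ gives
$$\frac{\det Z(T_v^tg)}{\det Z(g)}=1+t\,b^{\mathsf T}Pa+i\,t\,b^{\mathsf T}Pb .$$
If $b=0$, this ratio is constantly $1$. Otherwise it starts at $1$ and lies in the open upper half-plane for all $t>0$. This proves (2).

### Step 3. The braid $\alpha^k$ turns by $k\pi$

The maps $T_{v_1}^t$ and $T_{v_2}^t$ fix $e_2,\dots,e_n$. On the line $\mathbb Ce_1$ they act by the shears
$$z\mapsto z-t\operatorname{Im}z\qquad\text{and}\qquad z\mapsto z+it\operatorname{Re}z .$$
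For a product of such maps, $\det Z$ is therefore the image of $1\in\mathbb C$.

Apply the letters of $\alpha$ from right to left, each along its one-parameter subgroup. Then $\det Z$ moves along straight segments:
$$1\ \xrightarrow{\ \sigma_2\ }\ 1+i\ \xrightarrow{\ \sigma_1^2\ }\ -1+i\ \xrightarrow{\ \sigma_2\ }\ -1\ \xrightarrow{\ \sigma_1^{-4}\ }\ -1 .$$
This path is the upper half of a square centred at $0$. By linearity, the next copy of $\alpha$ traces the lower half, and so on. Hence
$$\theta(\rho(\alpha^k))=k\pi .$$

Now suppose that $\alpha^k$ is a product of $p$ positive and $q$ negative bands. Then $p=q$, since $\operatorname{wr}(\alpha)=0$. Build up the product from the right. By (2), each positive band raises $\theta$ by less than $\pi$. By (2) applied to $T_v^{-1}g$, a negative band does not raise $\theta$. So $p>k$, and
$$\|\alpha^k\|\ge 2k+2 .$$
This proves stable unboundedness.

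### The matching upper bound

This part is needed only for the exact value. By the braid relation, $\eta=\sigma_2\sigma_1^2\sigma_2$ commutes with $\sigma_1$. Hence
$$\alpha^k=\sigma_1^{1-5k}\,\eta\,(\sigma_1\eta)^{k-1}.$$
This word has $2k$ letters $\sigma_2$ and contains $k-1$ disjoint subwords $\sigma_2\sigma_1\sigma_2$. Replace each of these subwords by $\sigma_1\sigma_2\sigma_1$, so that $k+1$ letters $\sigma_2$ remain. Deleting them leaves $\sigma_1^{-(k+1)}$, because the exponent sum was zero. Thus $\|\alpha^k\|\le 2(k+1)$. ∎

## 3. Proof of Theorem A(2)

Let $x,y\in B_\infty$. For large $L$, the generator $\sigma_L$ commutes with both, so
$$[x,y]=\big[x\sigma_L^{-\operatorname{wr}(x)},\ y\sigma_L^{-\operatorname{wr}(y)}\big].$$
Thus every commutator in $B_\infty$ is a commutator of elements of $G$. In particular, this holds for $v^{-1}u$ whenever $u$ and $v$ are conjugate in $B_\infty$.

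Write $g\in G$ as a word $t_1\cdots t_m$ in the generators of some $B_n$ and their inverses. Exactly half of the letters are positive. Put $g_j=t_1\cdots t_j$, with $g_0=1$.

For $x_0,\dots,x_m\in B_n$, let $(x_0,\dots,x_m)\in B_{(m+1)n}$ denote these braids placed side by side. Conjugating an entry preserves the conjugacy class of this braid. So does permuting the entries, as one sees by passing one block of strands over another. Hence
$$u=(g_m,g_0,\dots,g_{m-1})\qquad\text{and}\qquad v=(g_0,g_1,\dots,g_m)$$
are conjugate. Since $v^{-1}u=(g,t_1^{-1},\dots,t_m^{-1})$, we have
$$g=v^{-1}u\cdot(1,t_1,\dots,t_m).$$

Write the last factor as $w_-^{-1}w_+$, where $w_+$ collects its positive entries and $w_-^{-1}$ its negative entries. Each of $w_+$ and $w_-$ has $m/2$ entries conjugate to $\sigma_1$, and all its other entries are trivial. So $w_+$ and $w_-$ are conjugate, and $g$ is a product of two commutators in $G$. ∎

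## 4. Proof of Theorem B

A *saddle* is an orientation-respecting band move on a link. It is reversible. We use three elementary observations.

**(i)** *If $m$ saddles turn a knot $K$ into the $n$-component unlink, then $2g_4(K)\le m-(n-1)$.*

Cap off the trace of the moves with $n$ discs. This gives a connected oriented surface in the four-ball, with boundary $K$ and Euler characteristic $n-m$.

**(ii)** *For $x\in B_n$, the closure $\widehat x$ can be turned into the $n$-component unlink by $\|x\|$ saddles.*

Write $x$ as a product of $\|x\|$ bands $h\sigma_1^{\pm1}h^{-1}$ and smooth the middle crossing of each. Each smoothing is a saddle, and the remaining braid is trivial.

**(iii)** *If $x,y,z\in B_n$ close to knots, then $2(n-1)$ saddles turn $\widehat{xyz}$ into $\widehat x\,\#\,\widehat y\,\#\,\widehat z$.*

Draw $xyz$ vertically, with nested return arcs on its right. A horizontal line between two factors meets the strands $1,\dots,n$ and then the oppositely oriented return arcs $n,\dots,1$. Along this line, join strand $j$ to return arc $j$ by a saddle, for $j=n,n-1,\dots,2$ in turn. The line now meets the diagram in only two points. Doing this at both junctions produces the connected sum.

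**Proof of B(1).** As before, it suffices to treat finite $n$. We have $\|\beta s_\beta\|\le\|\beta\|+n-1$. Now apply (ii) and (i). ∎

**Proof of B(2).** Put $x=\beta s_\beta$, $y=\gamma s_\gamma$ and $z=(\beta\gamma s_{\beta\gamma})^{-1}$. Inverting a braid replaces its closure by the reversed mirror image. So the knot $K=\widehat x\,\#\,\widehat y\,\#\,\widehat z$ represents $\Psi_n(\beta)+\Psi_n(\gamma)-\Psi_n(\beta\gamma)$.

Suppose that the permutation of $\beta$ has $c$ cycles. It is then a product of $n-c$ transpositions. Multiplying any permutation by a transposition merges two cycles or splits one, so it removes or adds exactly one cycle minimum. Therefore the word $s_\gamma$ is obtained from $s_{\beta\gamma}$ by $n-c$ insertions and deletions of letters, and $\|s_\gamma s_{\beta\gamma}^{-1}\|\le n-c$.

In the product
$$xyz=\beta\,\big(s_\beta\cdot\gamma\,(s_\gamma s_{\beta\gamma}^{-1})\,\gamma^{-1}\big)\,\beta^{-1},$$
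the braids $\beta$ and $\gamma$ occur only as conjugators. Hence
$$\|xyz\|\le\|s_\beta\|+\|s_\gamma s_{\beta\gamma}^{-1}\|\le(c-1)+(n-c)=n-1 .$$
By (iii) and (ii), at most $3(n-1)$ saddles turn $K$ into the $n$-component unlink. By (i), $g_4(K)\le n-1$.

It remains to prove optimality, which goes beyond [BK]. For this alone we quote Rudolph's slice–Bennequin inequality [Ru2]: *if $w\in B_n$ closes to a knot, then $2g_4(\widehat w)\ge\operatorname{wr}(w)-n+1$.*

Take $\beta=\sigma_1\cdots\sigma_{n-1}$ and $\gamma=\sigma_{n-1}\cdots\sigma_1$. Both close to the unknot, so $\Psi_n(\beta)=\Psi_n(\gamma)=0$. Their product is a pure braid, so $\operatorname{wr}(\beta\gamma s_{\beta\gamma})=3(n-1)$. Therefore $g_4(\Psi_n(\beta\gamma))\ge n-1$. ∎

**Remark.** The general criterion of [BK, Corollary 1.12] follows at once from B(1). If a function $\varphi$ on the concordance group satisfies $|\varphi|\le Cg_4$, then
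$$|\varphi(\Psi_\infty(\beta^k))|\le \tfrac C2\|\beta^k\|.$$
So $\beta$ has positive stable norm whenever $\lim_k\varphi(\Psi_\infty(\beta^k))/k\neq0$. This homogenized hypothesis is the one used in the proof in [BK]. The condition $\varphi(\Psi_\infty(\beta))\ne0$ printed in the arXiv version does not suffice. Indeed, $\sigma_1^2\sigma_3^{-2}$ is conjugate to its inverse, so its powers have bounded norm, but $\Psi_\infty$ sends it to the class of a trefoil, which has nonzero signature.
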